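\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbb G}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\hh}{\widehat h}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\mf}{\mathfrak}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Prep}{\mathrm{Prep}}
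\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Small points of rational maps in $p$-adic Lie extensions\\ and torsion fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a rational map of degree at least two over a number field $K$, other than a power, Chebyshev or Latt\`es map. We show that $f$ has only finitely many points of small canonical height in any $p$-adic Lie extension of $K$ whose Lie algebra is spanned by inertia above $p$. There is no condition on $p$ or on the reduction of $f$. We prove the same finiteness in the field generated by all torsion points of an elliptic curve defined over $\Q$. These results carry the dynamical Bogomolov property of $K^{\ab}$, and the solution of the Andrews--Petsche conjecture, over to non-abelian fields. The main step is a bound for the wild ramification of small points.
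\end{abstract}

\tableofcontents

\section{Introduction}

Let $K$ be a number field and let $f\in K(z)$ have degree $d\geq2$. The canonical height $\hh_f=\lim_n d^{-n}h\circ f^n$ vanishes exactly on the set $\Prep(f)$ of preperiodic points. For an algebraic extension $M/K$ and $\ep>0$, put
\[
\Sm_f(M,\ep):=\{x\in\P^1(M)\mid \hh_f(x)<\ep\}.
\]
As in \cite{FM15}, we say that $M$ has the \emph{strong Bogomolov property for $f$} if this set is finite for some $\ep>0$. Such a field contains only finitely many preperiodic points, and only finitely many points of each backward orbit $f^{-\infty}(\alpha)=\bigcup_n f^{-n}(\alpha)$.

The map $f$ is \emph{exceptional} if it is conjugate over $\ov K$ to $z^{\pm d}$, to a signed Chebyshev polynomial $\pm T_d$, or to a Latt\`es map. Backward orbits of exceptional maps come from division points on $\G_m$ or on an elliptic curve, so they lie in fields cut out by Galois representations. One expects that no other map has many small points in such fields.

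\begin{question}\label{q_main}
Let $f$ be non-exceptional. Do the fields cut out by $p$-adic Galois representations, such as $K(E[p^\infty])$ and $K(\mu_{p^\infty},a^{1/p^\infty})$, have the strong Bogomolov property for $f$? Does $K(E_{\tors})$ have it, when $E$ is an elliptic curve over $\Q$?
\end{question}

The abelian case is now completely understood:
\begin{enumerate}
\item Dvornicich and Zannier \cite{DZ07} proved that a non-exceptional polynomial has finitely many preperiodic points in the cyclotomic closure of $K$.
\item Looper \cite{Loo21} proved the strong Bogomolov property of $K^{\ab}$ for polynomials with a finite superattracting periodic point and a place without potentially good reduction.
\item Ji, Song and Xie \cite{JSX26}, and independently Ferraguti and Pagano \cite{FP26}, proved the conjecture of Andrews and Petsche \cite{AP20} on abelian backward orbits. The first paper treats polarized endomorphisms in every dimension. The second shows that $K^{\ab}$ has the strong Bogomolov property for every non-exceptional $f$.
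\end{enumerate}

For the Weil height, the gap of Amoroso, Dvornicich and Zannier on $K^{\ab}$ \cite{AD00,AZ00} has been extended to several non-abelian fields. Habegger \cite{Hab13} treated $\Q(E_{\tors})$ for $E$ over $\Q$, together with the N\'eron--Tate height of $E$. Conti and Terracini \cite{CT25} treated Galois representations with big local image, and radical extensions are studied in \cite{CDPT26}. These heights are the canonical heights of exceptional maps. For other maps, the non-abelian results that we know concern fields defined by local conditions, such as the totally real or totally $p$-adic numbers \cite{Pot13,FM15}. We know of no earlier answer to Question~\ref{q_main} for a field that is not virtually abelian.

\subsection{Main results}

\subsubsection*{Lie extensions}

A Galois extension is a \emph{$p$-adic Lie extension} if its group is a $p$-adic Lie group. We need two notions concerning ramification.

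\begin{definition}
A Galois extension of $K$ is \emph{almost tame at $p$} if its wild inertia groups above $p$ are finite. A $p$-adic Lie extension $L/K$ is \emph{inertial} if no infinite Galois subextension of $L/K$ is almost tame at $p$.
\end{definition}

Equivalently, $L/K$ is inertial if the Lie algebras of the inertia groups above $p$ span the Lie algebra of $\Gal(L/K)$. By Lemma~\ref{lem_inertial}, the following extensions are inertial for every $p$:
\begin{enumerate}
\item all solvable $p$-adic Lie extensions, such as $K(\mu_{p^\infty},a_1^{1/p^\infty},\dots,a_s^{1/p^\infty})$;
\item $K(E[p^\infty])$ for every elliptic curve $E/K$, and the field obtained from it by adjoining the $p$-power division points of finitely many points of $E(K)$;
\item $K(A[p^\infty])$ for an abelian variety $A$ whose Galois image is open in $\mathrm{GSp}_{2g}(\Q_p)$.
\end{enumerate}
The unramified Fontaine--Mazur conjecture \cite[Conjecture 5a]{FM95} predicts that every $p$-adic Lie extension ramified at finitely many places is inertial.

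\begin{theorem}\label{thm_lie}
Let $f\in K(z)$ be non-exceptional. Let $p_1,\dots,p_r$ be distinct primes, and let $L_i/K$ be an inertial $p_i$-adic Lie extension for each $i$. Then $L_1\cdots L_rK^{\ab}$ has the strong Bogomolov property for $f$.
\end{theorem}

Call a compositum $L_1\cdots L_r$ as in the theorem an \emph{inertial field} over $K$. We obtain a non-abelian form of the Andrews--Petsche classification, in which Latt\`es maps without complex multiplication also appear.

\begin{corollary}\label{cor_char}
Let $f\in K(z)$ have degree at least two, and let $\alpha\in\P^1(K)$ have infinite backward orbit. The following are equivalent, where inertial fields are taken over finite extensions of $K$.
\begin{enumerate}
\item The map $f$ is exceptional.
\item Some inertial field contains all of $f^{-\infty}(\alpha)$.
\item Some inertial field contains infinitely many points of $f^{-\infty}(\alpha)$.
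\item Some inertial field contains infinitely many preperiodic points of $f$.
\end{enumerate}
\end{corollary}

\subsubsection*{Torsion fields of elliptic curves}

Our second theorem is the dynamical counterpart of Habegger's theorem.

\begin{theorem}\label{thm_tors}
Let $f\in K(z)$ be non-exceptional, and let $E/K$ be an elliptic curve with infinitely many supersingular places. Then $K^{\ab}(E_{\tors})$ has the strong Bogomolov property for $f$.
\end{theorem}

By Elkies' theorem \cite{Elk89}, this applies whenever $\Q(j(E))$ has a real embedding, and in particular to every elliptic curve defined over $\Q$.

\subsubsection*{Ramification of small points}

Both theorems rest on the following result, which needs no inertial hypothesis.

\begin{theorem}\label{thm_ram}
Let $f\in K(z)$ be non-exceptional, let $p$ be a prime, and let $L$ and $L'$ be Galois extensions of $K$. Assume that the closed subgroup of $\Gal(L/K)$ generated by the inertia groups above $p$ is a $p$-adic Lie group, and that $L'$ is almost tame at $p$. Then there is $\ep>0$ such that $K(\Sm_f(LL',\ep))$ is almost tame at $p$.
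\end{theorem}

In the abelian case one may choose an auxiliary prime at which $f$ has good separable reduction. In Theorem~\ref{thm_ram} the prime is dictated by the field, and $f$ may have bad or inseparable reduction there. The local analogue of the theorem is false: by Lubin--Tate theory, the backward orbit of $0$ under $z^p+pz$ generates an infinite, totally ramified $p$-adic Lie extension of $\Q_p$.

\begin{remark}
Theorem~\ref{thm_ram} applies to $K(A_{\tors})$ for every abelian variety $A$ and every $p$. We do not prove the strong Bogomolov property for this field in general. Nor do we prove it for Lie extensions that are not inertial.
\end{remark}

\subsection{Sketch of the proof}

Suppose that Theorem~\ref{thm_ram} fails. Then there are points $x_m$ with $\hh_f(x_m)\to0$ that are more and more wildly ramified above $p$.

\medskip
\noindent\textbf{Step 1.} The deepest ramification groups that move $x_m$ become central over a number field independent of $m$. Using Sen's theorem, we show that such a group $\Gamma_j$ satisfies the congruence $v(\tau a/a-1)\geq c/|\Gamma_j|$ for $\tau\in\Gamma_j$, with one constant $c$ for all $j$. Deep ramification groups were used for the Weil height in \cite{AZ00,Hab13,CT25}. Here the precise dependence on $|\Gamma_j|$ is essential.

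\medskip
\noindent\textbf{Step 2.} Non-archimedean equidistribution forces the pairs $(x_m,\tau x_m)$ onto algebraic curves. This way of turning a central congruence into a correspondence is due to Ji--Song--Xie \cite{JSX26} and Ferraguti--Pagano \cite{FP26}. In the limit, the infinite group $\bigcup_j\Gamma_j$ acts on an algebraic extension of $\ov K(x)$, and the congruences hold above a periodic point of type II of the Berkovich Julia set.

\medskip
\noindent\textbf{Step 3.} We show that only $O(1/s)$ branches of preperiodic curves of the relevant kind come within valuation $s$ of the diagonal. It follows, as in \cite[Section 6]{JSX26}, that our correspondences generate finite equivalence relations. Moreover, this upper bound matches the lower bound of Step 1 up to a constant. We deduce that finite covers descend along the whole tower of quotient curves. The Riemann--Hurwitz formula then produces $\G_m$ or an elliptic curve, which is impossible for non-exceptional $f$.

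\subsection*{Notation and terminology}

We write $k=\ov K$. The letter $v$ denotes a valuation of $k$ above $p$ with $v(p)=1$. It gives an embedding $k\subset\C_p$, and $|a|=p^{-v(a)}$. Analytic spaces are Berkovich spaces over $\C_p$. A \emph{function field} is a finitely generated extension of $k$ of transcendence degree one, and we use the same letter for its smooth projective curve. A sequence in a variety is \emph{generic} if each proper closed subset contains finitely many of its terms.

\subsection*{Organization of the paper}

Section~\ref{sec_pre} collects the results we quote on curves, equidistribution and valuations. Sections~\ref{sec_ram}, \ref{sec_corr} and~\ref{sec_rigid} carry out the three steps above. The main results are deduced in Section~\ref{sec_proofs}.

\section{Preliminaries}\label{sec_pre}

\subsection{Preperiodic curves}

In this subsection, curves in $\P^1\times\P^1$ are irreducible, defined over $k$, and dominate both factors. The \emph{slope} of such a curve is the degree of its second projection divided by that of the first. It does not change when we take the image under $(f,f)$.

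\begin{theorem}[Ghioca--Nguyen--Ye \cite{GNY19}]\label{thm_GNY}
Let $f,g\in k(z)$ have degree at least two, with $f$ non-exceptional. Suppose that a curve $C$ contains a sequence of distinct points $(a_m,b_m)$ with $\hh_f(a_m)+\hh_g(b_m)\to0$. Then there are $r,s\geq1$ such that $(\deg f)^r=(\deg g)^s$ and $C$ is preperiodic under $(f^r,g^s)$.
\end{theorem}

The next statement is derived in \cite{FP26} from theorems of Pakovich \cite{Pak20,Pak23} and of Beaumont.

\begin{theorem}[{\cite[Proposition 3.3]{FP26}}]\label{thm_periodic}
Let $f\in k(z)$ be non-exceptional of degree $d$. There are $N\geq1$ and nonconstant $F,A_1,\dots,A_r\in k(z)$, with $\deg F=d^N$, such that every $(f,f)$-periodic curve is the image of $(A_i\circ F^n,A_j)$ or of $(A_j,A_i\circ F^n)$ for some $i,j$ and $n\geq0$.
\end{theorem}

The slopes of these curves are $(d^{Nn}\deg A_i/\deg A_j)^{\pm1}$. This gives the two facts we need.

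\begin{corollary}\label{cor_slopes}
Let $f$ be non-exceptional.
\begin{enumerate}
\item Only finitely many $(f,f)$-periodic curves have slope $1$.
\item For all but finitely many primes $p$, no $(f,f)$-preperiodic curve has slope $p^a$ with $a\geq1$.
\end{enumerate}
\end{corollary}

Let $x$ be transcendental over $k$, and let $a,b\in\ov{k(x)}\setminus k$. We write $a\sim b$ if, as functions on a curve whose function field contains both,
\[
\deg a=\deg b\qquad\text{and}\qquad a^{-1}(\Prep(f))=b^{-1}(\Prep(f)).
\]
This is an equivalence relation. It depends only on the image of $(a,b)$ in $\P^1\times\P^1$, which we call the \emph{locus} of $(a,b)$. In particular, it is preserved by all $k$-automorphisms of $\ov{k(x)}$.

\begin{lemma}\label{lem_sim}
Let $f$ be non-exceptional. Then $a\sim b$ if and only if the locus of $(a,b)$ is an $(f,f)$-preperiodic curve of slope $1$.
\end{lemma}

\begin{proof}
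If $a\sim b$, the locus contains infinitely many preperiodic points, and Theorem~\ref{thm_GNY} applies. Conversely, the forward orbit of a preperiodic curve is a finite union of curves, each finite over both factors. So if one coordinate of a point on it has finite orbit, the other does too.
\end{proof}

\subsection{Julia sets and equidistribution}

Let $\mu_f$ be the equilibrium measure of $f$ on $\P^{1,\an}$. Its support is the Julia set $J_f$, which is totally invariant. We use two facts; see \cite[Chapter 10]{BR10} and \cite{FRL10}.
\begin{itemize}
\item The set $J_f$ contains a repelling periodic point. Such a point lies in $\P^1(k)$ or is of type II.
\item The set $J_f$ is a single point if and only if some $\PGL_2(k)$-conjugate of $f$ has good reduction. If $f$ has good reduction, that point is the Gauss point.
\end{itemize}

\begin{theorem}[{\cite[Theorem 3.1]{Yua08}, \cite{CL06}}]\label{thm_equi}
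Let $K'/K$ be a finite extension.
\begin{enumerate}
\item Let $x:W\to\P^1$ be a finite morphism of smooth projective curves over $K'$. Let $(P_m)$ be generic in $W$ with $\hh_f(x(P_m))\to0$. Then the $\Gal(k/K')$-orbits of the $P_m$ equidistribute in $W^{\an}$ to a measure with support $x^{-1}(J_f)$.
\item Let $(x_m,y_m)$ be generic in $\P^1\times\P^1$ with $\hh_f(x_m)+\hh_f(y_m)\to0$. Then the $\Gal(k/K')$-orbits equidistribute in $(\P^1\times\P^1)^{\an}$ to a measure whose image in $\P^{1,\an}\times\P^{1,\an}$ is $\mu_f\otimes\mu_f$. If $f$ has good reduction, the limit is the Dirac mass at the Gauss point.
\end{enumerate}
\end{theorem}

In both parts the limit is the Chambert-Loir measure of the canonical metric. For the product formula in (2), see \cite[\S2.8]{CL06}. To find the support in (1), pass to the Galois closure of $x$. There the measure is invariant under the Galois group, which is transitive on fibers, and its image in $\P^{1,\an}$ is $\mu_f$.

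\subsubsection*{Limits of sequences}

Fix a non-principal ultrafilter on $\mathbb N$. The phrase ``for almost all $m$'' refers to this ultrafilter. Let $\Omega$ be the corresponding ultrapower of $k$, and write $[a_m]\in\Omega$ for the class of a sequence.

A finite tuple $[z_m]$ of elements of $\Omega$ is a generic point of a unique $k$-variety $Y$. For almost all $m$, the point $z_m$ lies in $Y$ and avoids any given proper closed subset. There are countably many such subsets, so every set in the ultrafilter indexes a subsequence that is generic in $Y$. In particular, a function field $W\subset\Omega$ comes with points $P_m\in W(k)$ such that $a=[a(P_m)]$ for all $a\in W$.

\begin{lemma}\label{lem_transfer}
Let $x=[x_m]\in\Omega\setminus k$ with $\hh_f(x_m)\to0$, and let $W\subset\Omega$ be a finite extension of $k(x)$. Let $\varphi:W^{\an}\to[0,\infty]$ be continuous. Suppose that $W$ and $x$ are defined over a finite extension $K'/K$ and that, for almost all $m$,
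\[
\varphi(gP_m)\leq r\qquad\text{for all }g\in\Gal(k/K').
\]
Then $\varphi\leq r$ on $x^{-1}(J_f)$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm_equi}(1) to a generic subsequence. The closed set $\{\varphi\leq r\}$ has full measure for the limit, so it contains the support.
\end{proof}

\subsection{Gauss valuations}

Let $\nu$ be a valuation extending $v$ on a field containing $k$. An element $a$ is \emph{Gaussian} for $\nu$ if $\nu(a)=0$ and its residue $\wt a$ is transcendental over $\ov{\mathbb F}_p$. This means that $\nu$ restricts to the Gauss valuation on $k(a)$. On a function field $W$, such a valuation is a point of $W^{\an}$ that $a$ maps to the Gauss point. Its value group is $\Q$, and its residue field $\wt W_\nu$ is a function field of one variable over $\ov{\mathbb F}_p$.

Let $V\subset W$ be function fields, and let $\nu$ be a valuation of $V$ with a Gaussian element. The stability theorem \cite[Theorem 1.1]{Kuh10} gives
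\begin{equation}\label{eq_stable}
[W:V]=\sum_{\nu'\mid\nu}\,[\wt W_{\nu'}:\wt V_\nu].
\end{equation}

\section{Ramification in Lie extensions}\label{sec_ram}

\subsection{A filtration by normal subgroups}\label{sec_filt}

Let $L/K$ be as in Theorem~\ref{thm_ram}, and put $G=\Gal(L/K)$. Let $N\subset G$ be the $p$-adic Lie group generated by the inertia groups above $p$. Each of these inertia groups is a $p$-adic Lie group, so its wild inertia subgroup is open in it.

Let $\mf n\subset\operatorname{Lie}N$ be the sum of their Lie algebras. It is stable under the adjoint action of $G$, and hence is an ideal. Since $G$ is compact, it stabilizes a lattice $\mf u\subset\mf n$. After multiplying $\mf u$ by a large power of $p$, the sets
\[
U_n:=\exp(p^n\mf u),\qquad n\geq0,
\]
are closed normal subgroups of $G$ with trivial intersection. For $n\geq2j$, the Campbell--Hausdorff formula shows that
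\begin{equation}\label{eq_exp}
p^{-j}\mf u/\mf u\longrightarrow U_{n-j}/U_n,\qquad \xi\longmapsto\exp(p^n\xi),
\end{equation}
is a $G$-equivariant isomorphism of groups; see \cite[Chapter 9]{DDMS99}.

Let $T/K$ be any Galois extension that is almost tame at $p$. The closed subgroup $N\cap\Gal(L/L\cap T)$ contains an open subgroup of each inertia group above $p$. Its Lie algebra therefore contains $\mf n$, and so $U_n$ fixes $L\cap T$ for large $n$. For such $n$ we let $U_n$ act on $LT$, trivially on $T$. It is then a closed normal subgroup of $\Gal(LT/K)$.

\subsection{A uniform congruence}

Fix $v$. Let $I\subset G$ be the inertia group at $v$, let $\mf i$ be its Lie algebra, and put $I_n:=I\cap U_n$. For large $n$ we have $I_n=\exp(p^n(\mf i\cap\mf u))$.

\begin{proposition}\label{prop_depth}
Assume that $\mf i\neq0$. There is a constant $c\in(0,1]$, depending only on $L/K$, $\mf u$ and $v$, with the following property. Let $T/K$ be Galois and almost tame at $p$, let $j\geq1$, and let $n$ be large in terms of $T$ and $j$. Then:
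\begin{enumerate}
\item $I_n$ is an open subgroup of the wild inertia group of $LT/K$ at $v$;
\item if $S$ is a subgroup with $I_n\subset S\subset I_{n-j}$, and $a\in(LT)^\times$ is fixed by $S$, then
\[
v\Big(\frac{\tau a}{a}-1\Big)\geq\frac{c}{[I_{n-j}:S]}\qquad\text{for all }\tau\in I_{n-j}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $e$ be the absolute ramification index of $K_v$, and let $(I^u)$ be the filtration of $I$ in the upper numbering. We apply Sen's theorem \cite{Sen72} over the completion of the maximal unramified subextension. It gives $c_1\geq0$ such that
\[
I^{ne+c_1}\subset I_n\subset I^{ne-c_1}\qquad\text{for all large }n.
\]
Fix an integer $b\geq(2c_1+1)/e$ and put $u:=(n-j)e-c_1$. Then
\begin{equation}\label{eq_sen}
I_{n-j}\subset I^u\subset I^{u-1}\subset I_{n-j-b}.
\end{equation}

Since $T$ is almost tame, its upper ramification groups of large index are trivial. The upper numbering is compatible with quotients. So for large $n$, the ramification group of $LT/K$ of index $u-1$ is $I^{u-1}$, acting trivially on $T$, and likewise for the index $u$. In particular $I_n$ lies in the wild inertia group of $LT/K$. It is open there, because it is open in $I$ and $T$ is almost tame. This proves (1).

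The group $I_n=U_n\cap I^{u-1}$ is normal in the decomposition group of $LT/K$, is open in $I^{u-1}$, and fixes $a$. Hence there is a finite Galois extension $F/K_v$ inside $K_vLT$ that contains $a$ and on which the action of $I^{u-1}$ has kernel $I_n$. Let $D=\Gal(F/K_v)$, let $\psi$ be its Herbrand function, and put $i:=\lceil\psi(u)\rceil$. Then
\[
i\geq\int_{u-1}^{u}[D^0:D^t]\,dt\geq\frac{|D^0|}{|D^{u-1}|}\geq\frac{|D^0|}{[I_{n-j-b}:I_n]}.
\]

By \eqref{eq_sen}, the abelian group $A:=I_{n-j}/I_n$ lies in the lower ramification group $D_i$. Thus $A$ and its subgroup $\ov S:=S/I_n$ are equal to their $i$-th lower ramification groups. By Herbrand's theorem \cite[Chapter IV, \S3]{Ser79}, the same holds for $A/\ov S$ acting on $F^{\ov S}$. Therefore $\tau a/a-1$ is divisible by the $i$-th power of a uniformizer of $F^{\ov S}$. Such a uniformizer has valuation $|\ov S|/(e|D^0|)$, so
\[
v\Big(\frac{\tau a}{a}-1\Big)\geq\frac{[S:I_n]}{e\,[I_{n-j-b}:I_n]}
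=\frac1{e\,[I_{n-j-b}:I_{n-j}]}\cdot\frac1{[I_{n-j}:S]}.
\]
We may take $c=e^{-1}p^{-b\dim\mf n}$.
\end{proof}

\subsection{Inertial extensions}

\begin{lemma}\label{lem_inertial}
Let $L/K$ be a $p$-adic Lie extension with Lie algebra $\mf g$, and let $\mf r$ be the solvable radical of $\mf g$. Suppose either that $\mf g=\mf r$, or that $\mf g/\mf r$ is simple and the Lie algebra of some inertia group above $p$ is not contained in $\mf r$. Then $L/K$ is inertial. In particular, the examples listed before Theorem~\ref{thm_lie} are inertial.
\end{lemma}

\begin{proof}
Suppose that $L_0/K$ is an infinite Galois subextension that is almost tame at $p$. Its Lie algebra is $\mf g/\mf a$, where $\mf a$ is a proper ideal containing the Lie algebras of all inertia groups above $p$. The hypothesis gives $\mf a+\mf r=\mf g$, so $\mf g/\mf a$ is nonzero and solvable. Hence an open subgroup of $\Gal(L_0/K)$ maps onto $\Z_p$. The resulting $\Z_p$-extension of a number field has finite, hence trivial, inertia above $p$. Like every $\Z_p$-extension, it is unramified elsewhere. This contradicts the finiteness of the class number.

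For the examples, $\mf g$ is solvable in case (1), and in case (2) if $E$ has complex multiplication. In the remaining cases $\mf r$ acts on the Tate module by scalars, and $\mf g/\mf r$ is $\mf{sl}_2$ by \cite{Ser68}, or $\mf{sp}_{2g}$ by assumption. No open subgroup of inertia above $p$ acts on the Tate module by scalars, because there are two distinct Hodge--Tate weights.
\end{proof}

\section{Correspondences coming from ramified small points}\label{sec_corr}

We first describe the algebraic structure that a counterexample to Theorem~\ref{thm_ram} would produce.

\begin{definition}\label{def_wild}
Let $f\in k(z)$ have nonconstant reduction at $v$; that is, $f$ fixes the Gauss point. Let $x$ be transcendental over $k$, and let $\V$ be the set of valuations of $\ov{k(x)}$ that extend $v$ and for which $x$ is Gaussian. A \emph{wild system} for $f$ consists of a field $k(x)\subset\F\subset\ov{k(x)}$, a constant $c\in(0,1]$, and finite abelian $p$-groups $\Gamma_1\subset\Gamma_2\subset\cdots$ of $k$-automorphisms of $\F$, such that:
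\begin{enumerate}
\item[(W1)] $\Gamma:=\bigcup_j\Gamma_j$ is infinite, and the indices $[\Gamma_{j+1}:\Gamma_j]$ are bounded;
\item[(W2)] $\tau x\sim x$ and $\tau x\neq x$ for all $\tau\in\Gamma\setminus\{1\}$;
\item[(W3)] $\nu(\tau a/a-1)\geq c/|\Gamma_j|$ for all $j$ and all $\tau\in\Gamma_j$, $a\in\F^\times$ and $\nu\in\V$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop_construct}
Let $f,L,L'$ be as in Theorem~\ref{thm_ram}, and let $U_n$ be as in Section~\ref{sec_filt}. Suppose that there is no pair $(n,\ep)$ such that $U_n$ fixes every point of $\Sm_f(LL',\ep)$. Then, for some $v$, a conjugate of an iterate of $f$ admits a wild system.
\end{proposition}

The proof occupies the rest of this section.

\subsection{Construction of the group}

Put $M:=LL'$. For each large $m$, choose $x_m\in M$ with $\hh_f(x_m)<1/m$ that is not fixed by $U_m$. Let $n_m>m$ be the least $n$ such that $U_n$ fixes $x_m$. Each value occurs only finitely often in the sequence, so $x:=[x_m]\in\Omega$ is transcendental over $k$.

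Let $\Omega_0\subset\Omega$ be the field of classes $[a_m]$ such that $a_m\in K'M^{U_{n_m}}$ for some finite Galois extension $K'/K$ independent of $m$. It contains $k(x)$. For $\xi\in\mf n$ and large $m$, the element $\exp(p^{n_m}\xi)$ acts on $K'M$, trivially on $K'L'$. By \eqref{eq_exp}, the formula
\[
\xi\cdot[a_m]:=[\exp(p^{n_m}\xi)\,a_m]
\]
defines an action of $\mf n/\mf u$ on $\Omega_0$ by $k$-automorphisms.

The finite group $p^{-1}\mf u/\mf u$ does not fix $x$, since $U_{n_m-1}$ does not fix $x_m$. As $\mf n$ is the sum of the Lie algebras of the inertia groups, we can choose $v$ so that the corresponding algebra $\mf i$ does not fix $x$. Put
\[
\F:=k(\xi\cdot x\mid\xi\in\mf i),
\]
and let $\Gamma_j$ be the image of $p^{-j}(\mf i\cap\mf u)$ in $\operatorname{Aut}(\F/k)$. The union $\Gamma$ is a nontrivial divisible group, so it is infinite. Also $[\Gamma_{j+1}:\Gamma_j]\leq p^{\dim\mf i}$. This is (W1). Since $\Gamma$ is abelian and $\Gamma x$ generates $\F$, only the identity of $\Gamma$ fixes $x$.

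Let $c$ be the constant of Proposition~\ref{prop_depth}.

\begin{lemma}\label{lem_allconj}
Let $\tau\in\Gamma_j$ and $a\in\F^\times$, and write $\tau a/a-1=[b_m]$. There is a finite extension $K'/K$ such that, for almost all $m$,
\[
v(gb_m)\geq c/|\Gamma_j|\qquad\text{for all }g\in\Gal(k/K').
\]
\end{lemma}

\begin{proof}
Choose $l\geq j$ and a finite Galois extension $K'/K$ such that $a\in K'(\Gamma_lx)$ and $\Gal(k/K')$ acts trivially on $p^{-l}\mf u/\mf u$. The following holds for almost all $m$; we write $n=n_m$.

By \eqref{eq_exp}, the group $U_{n-l}$ acts on $K'M^{U_n}$ through an abelian quotient, and this action commutes with $\Gal(k/K')$. Let $S$ be the stabilizer of $x_m$ in $I_{n-j}$, so that $[I_{n-j}:S]=|\Gamma_j|$. Then $S$ fixes the whole orbit $U_{n-l}x_m$. Hence it fixes $a_m$, and so it fixes $ga_m$ for every $g\in\Gal(k/K')$. If $\tau_m\in I_{n-j}$ represents $\tau$, then
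\[
gb_m=\frac{\tau_m(ga_m)}{ga_m}-1.
\]
Now apply Proposition~\ref{prop_depth}(2) with $T=K'L'$.
\end{proof}

\subsection{Algebraicity}

\begin{lemma}\label{lem_alg}
For every $\tau\in\Gamma$, the element $\tau x$ is algebraic over $k(x)$, and $\tau x\sim x$.
\end{lemma}

\begin{proof}
Write $\tau x=[y_m]$ with $y_m$ conjugate to $x_m$ over $K$. Then $\hh_f(y_m)\to0$. Suppose that $x$ and $\tau x$ are algebraically independent. Then Theorem~\ref{thm_equi}(2) applies to the generic subsequences of $(x_m,y_m)$.

Let $\beta\in k$, and apply Lemma~\ref{lem_allconj} to $a=x-\beta$. For a suitable $K'$ containing $\beta$, we get $|gy_m-\beta|=|gx_m-\beta|$ for all $g\in\Gal(k/K')$. So the continuous function $|z-\beta|:\P^{1,\an}\to[0,\infty]$ takes the same value at both coordinates of each point in the support of $\mu_f\otimes\mu_f$. As $\beta$ varies, these functions separate the points of $\P^{1,\an}$. Hence $J_f$ is a single point.

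After a change of coordinate over $k$, we may therefore assume that $f$ has good reduction. The orbits then equidistribute to the Gauss point of $\P^1\times\P^1$. Near this point $|z_2/z_1-1|$ is continuous, and its value there is $1$. But Lemma~\ref{lem_allconj}, with $a=x$, bounds it on the orbits by a constant less than $1$. This contradiction shows that $\tau x$ is algebraic over $k(x)$.

The locus of $(x,\tau x)$ is now a curve containing infinitely many of the points $(x_m,y_m)$. It is preperiodic by Theorem~\ref{thm_GNY}. It has slope $1$, because $\tau$ is an automorphism of the function field $k(\Gamma_jx)$ for large $j$. Lemma~\ref{lem_sim} gives $\tau x\sim x$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_construct}]
We have proved (W1) and (W2). Let $\tau\in\Gamma_j$ and $a\in\F^\times$, and let $W\subset\F$ be a function field containing $x$, $a$ and $\tau a$. Lemmas~\ref{lem_allconj} and~\ref{lem_transfer} give
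\begin{equation}\label{eq_julia}
\Big|\frac{\tau a}{a}-1\Big|\leq p^{-c/|\Gamma_j|}\qquad\text{on }x^{-1}(J_f)\subset W^{\an}.
\end{equation}

Let $\zeta\in J_f$ be a repelling periodic point. Suppose that $\zeta\in\P^1(k)$. Its backward orbit is infinite, so $J_f$ contains infinitely many $\beta\in k$. Fix $\tau\neq1$ and take $a=x-\beta$ in \eqref{eq_julia}. Then $(\tau x-x)/(x-\beta)$ has no pole above $\beta$. So $\tau x-x$ has infinitely many zeros, contradicting $\tau x\neq x$.

Thus $\zeta$ is of type II. Replace $f$ by an iterate that fixes $\zeta$, and change the coordinate $x$ by an element of $\PGL_2(k)$ that takes $\zeta$ to the Gauss point. These changes preserve (W1), (W2) and \eqref{eq_julia}. Every $\nu\in\V$ now defines a point of $x^{-1}(J_f)$, so \eqref{eq_julia} gives (W3).
\end{proof}

\section{Rigidity of wild systems}\label{sec_rigid}

This section is purely algebraic. Its aim is the following theorem.

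\begin{theorem}\label{thm_nowild}
A non-exceptional map admits no wild system.
\end{theorem}

We fix a non-exceptional $f$ with a wild system, in the notation of Definition~\ref{def_wild}, and derive a contradiction.

\subsection{Counting branches near the diagonal}

\begin{lemma}\label{lem_count}
There is a constant $C$ such that, for all $\nu\in\V$ and $0<s\leq1$,
\[
\#\{y\in\ov{k(x)}\mid y\sim x,\ \nu(y-x)\geq s\}\leq C/s.
\]
\end{lemma}

\begin{proof}
Write $f(z+T)=f(z)+\sum_{i\geq1}f_i(z)T^i$, and let $\gamma_i$ be the Gauss valuation of $f_i\in k(z)$. Since the reduction $\wt f$ is nonconstant, all $\gamma_i$ are nonnegative and there is a least index $q$ with $\gamma_q=0$. Also $\gamma_1<\infty$, as $k$ has characteristic zero.

Let $a$ be Gaussian for $\nu$. Then $f(a)$ is Gaussian, and $\nu(f_i(a))=\gamma_i$. For $t>0$, put $D(a,t):=\{y\mid\nu(y-a)\geq t\}$. The expansion of $f(a+T)$ converges for $\nu(T)>0$ and has Weierstrass degree $q$. It gives three properties.
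\begin{enumerate}
\item The map $f$ is at most $q$-to-one on $D(a,t)$, and sends it into $D(f(a),t)$.
\item If $t>\gamma_1$, then $f$ is injective on $D(a,t)$. Indeed, its difference quotients there differ from $f_1(a)$ by elements of valuation at least $t$.
\item If $q>1$, then $f$ sends $D(a,t)$ into $D(f(a),\min\{qt,t+\eta\})$, where $\eta:=\min_{i<q}\gamma_i>0$.
\end{enumerate}

If $q=1$, every iterate of $f$ is injective on $D(x,s)$. If $q>1$, the function $t\mapsto\min\{qt,t+\eta\}$ multiplies by $q$ when $t\leq\eta/(q-1)$, and adds $\eta$ otherwise. Starting from $s$, it exceeds $\gamma_1$ after at most $\log_q(1/s)+O(1)$ steps. From then on (2) applies. In both cases there is a constant $C_1$, depending only on $f$ and $v$, such that every iterate $f^n$ is at most $(C_1/s)$-to-one on $D(x,s)$.

Let $\Sigma$ be the union of the periodic curves of slope $1$. By Corollary~\ref{cor_slopes}(1), it has finite degree $C_2$ over the first factor. Let $Y$ be a finite subset of the set to be counted. By Lemma~\ref{lem_sim}, there is $n$ such that $(f^n(x),f^n(y))\in\Sigma$ for all $y\in Y$. Then $f^n(Y)$ has at most $C_2$ elements, and $|Y|\leq C_1C_2/s$.
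\end{proof}

\subsection{The tower of quotients}

Put $s_j:=c/|\Gamma_j|$ and
\[
H_j:=\{\tau\in\Gamma\mid\nu(\tau x-x)\geq s_j\text{ for all }\nu\in\V\}.
\]
By (W3), each $\tau\in\Gamma$ preserves the restriction of each $\nu\in\V$ to $\F$. So the $H_j$ form an increasing sequence of subgroups, and $\Gamma_j\subset H_j$. By (W2) and Lemma~\ref{lem_count},
\[
|\Gamma_j|\leq|H_j|\leq (C/c)\,|\Gamma_j|.
\]
By (W1), there is a constant $B$ with $[H_{j+1}:H_j]\leq B$ for all $j$.

Let $\mathcal W$ be the set of function fields $W$ with $k(x)\subset W\subset\F$. For $W\in\mathcal W$, put
\[
W_j:=W\cap\F^{H_j}.
\]
The field $W$ need not be stable under $H_j$. Geometrically, $W_j$ is the quotient of the curve $W$ by the equivalence relation that the correspondences attached to $H_j$ generate.

\begin{lemma}\label{lem_quot}
Let $W\in\mathcal W$.
\begin{enumerate}
\item We have $|H_j|\leq[W:W_j]\leq(C/c)[W:k(x)]\,|H_j|$. Every $W_j$-embedding $\sigma:W\to\ov{k(x)}$ satisfies $\sigma x\sim x$.
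\item Let $W_j\subset V\subset W$ be an intermediate field and put $n=[W:V]$. Then $n$ is a power of $p$, and $\wt V_\nu=(\wt W_\nu)^n$ for every $\nu\in\V$.
\item For large $j$, the ratio $[W:W_j]/|H_j|$ is a constant $\rho(W)\in\{1,p,p^2,\dots\}$. In particular, $[W_j:W_{j+1}]\leq B$ for large $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal G_j$ be the group of automorphisms of $\ov{k(x)}$ generated by $\Gal(\ov{k(x)}/W)$ and by all extensions of elements of $H_j$. Its fixed field is $W_j$. We claim that every $\sigma\in\mathcal G_j$ satisfies, for all $\nu\in\V$ and $a\in W^\times$,
\begin{equation}\label{eq_words}
\nu\circ\sigma\in\V,\qquad \sigma x\sim x,\qquad \nu(\sigma x-x)\geq s_j,\qquad \nu(\sigma a/a-1)>0.
\end{equation}
This holds for the generators, which form a set closed under inversion. It passes to products, because $\sigma\sigma'x\sim\sigma x\sim x$ and
\[
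\nu(\sigma\sigma'a-a)\geq\min\{(\nu\circ\sigma)(\sigma'a-a),\ \nu(\sigma a-a)\}.
\]

(1) Let $E_j$ be the set of restrictions to $W$ of elements of $\mathcal G_j$. By \eqref{eq_words} and Lemma~\ref{lem_count}, the orbit $\mathcal G_jx$ has at most $C/s_j$ elements. It contains $H_jx$. Hence
\[
|H_j|\leq|E_j|\leq[W:k(x)]\,C/s_j.
\]
In particular, each element of $W$ has a finite $\mathcal G_j$-orbit, and this orbit is the set of its conjugates over $W_j$. So $W/W_j$ is finite. Applying this to a primitive element, we see that $E_j$ is the set of all $W_j$-embeddings of $W$. This proves (1).

(2) The extensions of $\nu|_V$ to $W$ are the valuations $\nu\circ\sigma$, where $\sigma$ runs over the $V$-embeddings of $W$. By the last inequality in \eqref{eq_words}, they all equal $\nu|_W$. So \eqref{eq_stable} gives $[\wt W_\nu:\wt V_\nu]=n$. The same inequality shows that the characteristic polynomial over $V$ of a $\nu$-unit $a\in W$ reduces to $(T-\wt a)^n$. Thus $\wt W_\nu/\wt V_\nu$ is purely inseparable of degree $n$. These are function fields of one variable over a perfect field, so $\wt V_\nu=(\wt W_\nu)^n$.

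(3) Extend each $\tau\in H_{j+1}$ to an automorphism $\hat\tau$ of $\ov{k(x)}$. Then $\hat\tau E_j\subset E_{j+1}$, and $\nu(\hat\tau\sigma x-\tau x)\geq s_j$ for all $\sigma\in E_j$ and $\nu\in\V$. If $\hat\tau_1E_j$ meets $\hat\tau_2E_j$, then $\nu(\tau_1x-\tau_2x)\geq s_j$ for all $\nu$, which means that $\tau_1H_j=\tau_2H_j$. Therefore
\[
|E_{j+1}|\geq[H_{j+1}:H_j]\,|E_j|.
\]
So the ratio $[W:W_j]/|H_j|$ is nondecreasing in $j$. By (1) and (2), it is a bounded power of $p$ and is at least $1$. Hence it is eventually constant.
\end{proof}

\subsection{Descent of covers}

Fix one valuation $\nu\in\V$. For $W\in\mathcal W$, let $\iota(W)$ be the largest power of $p$ such that $\wt x$ is an $\iota(W)$-th power in $\wt W_\nu$. The next lemma uses the exact rates in both (W3) and Lemma~\ref{lem_count}.

\begin{lemma}\label{lem_insep}
We have $\iota(W)\leq C/c$ for every $W\in\mathcal W$.
\end{lemma}

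\begin{proof}
Put $\iota=\iota(W)$, and write $x=a^{\iota}+b$ with $a,b\in W$, $\nu(a)=0$ and $\nu(b)>0$. For $\tau\in\Gamma_j$, property (W3) gives $\nu(\tau a-a)\geq s_j$ and $\nu(\tau b-b)\geq\nu(b)$. Since $\iota$ is a power of $p$,
\[
\nu(\tau x-x)\geq\min\{\iota s_j,\ 1,\ \nu(b)\}.
\]
For large $j$ the minimum is $\iota s_j$. Lemma~\ref{lem_count} then yields $|\Gamma_j|\leq C/(\iota s_j)=C|\Gamma_j|/(\iota c)$.
\end{proof}

\begin{proposition}\label{prop_descent}
There is $V\in\mathcal W$ such that, for every $W\in\mathcal W$ containing $V$ and all large $j$,
\[
[W_j:V_j]=[W:V]\qquad\text{and}\qquad W_j=V_jW_{j+1}.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem_insep}, the function $\iota$ attains a maximum on $\mathcal W$. Among the fields where it does, choose $V$ with $\rho(V)$ minimal. Let $W\supset V$. Then $\iota(W)=\iota(V)$, and hence $\rho(W)\geq\rho(V)$.

Put $n=[W:VW_j]$. By Lemma~\ref{lem_quot}(2), the residue field of $VW_j$ is $(\wt W_\nu)^n$. It contains $\wt V_\nu$, so $\iota(W)\geq n\,\iota(V)$. Thus $n=1$ and $W=VW_j$.

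As $V_j\subset W_j$, it follows that $[W:W_j]\leq[V:V_j]$. For large $j$, the inequality $\rho(W)\geq\rho(V)$ forces equality. So $V$ and $W_j$ are linearly disjoint over $V_j$, and $[W_j:V_j]=[W:V]$. The same holds for $j+1$. Hence the subfield $V_jW_{j+1}$ of $W_j$ has degree $[W:V]$ over $V_j$, and is equal to $W_j$.
\end{proof}

\subsection{The algebraic group}

By a \emph{translation} of a curve of genus zero with two marked points, we mean an automorphism that fixes both. In genus one the word has its usual meaning.

\begin{proposition}\label{prop_group}
There are a function field $Z\subset\ov{k(x)}$ of genus at most one and an infinite torsion group $\Lambda$ of translations of $Z$ with the following property. Each element of $\Lambda$ extends to an automorphism $\sigma$ of $\ov{k(x)}$ with $\sigma x\sim x$.
\end{proposition}

\begin{proof}
Let $V$ be as in Proposition~\ref{prop_descent}.

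\medskip
\noindent\textbf{Case 1: $\F/V$ is finite.} Take $Z=\F$. Since $\Gamma$ is infinite, $Z$ has genus at most one. In genus one, let $\Lambda$ be the subgroup of translations in $\Gamma$, which has finite index. In genus zero, finite abelian subgroups of $\PGL_2(k)$ of order greater than $4$ are cyclic. So $\Gamma$ is an increasing union of cyclic groups and fixes two points, and we take $\Lambda=\Gamma$. The required property is (W2).

\medskip
\noindent\textbf{Case 2: $\F/V$ is infinite.} Choose $W\in\mathcal W$ containing $V$ with
\[
n:=[W:V]>\max\{60,2B\}.
\]
Let $Z_j$ be the Galois closure of $W_j/V_j$ in $\ov{k(x)}$. For large $j$, Proposition~\ref{prop_descent} shows that a primitive element of $W_{j+1}/V_{j+1}$ is also one for $W_j/V_j$, with the same minimal polynomial. Hence $Z_j=V_jZ_{j+1}$, and restriction gives injections
\[
\Gal(Z_j/V_j)\longrightarrow\Gal(Z_{j+1}/V_{j+1}).
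\]
These groups have order between $n$ and $n!$. So from some index $j_0$ on, they are identified with a single group $\Pi$. After increasing $j_0$, Lemma~\ref{lem_quot}(3) gives
\[
[Z_j:Z_{j+1}]=[V_j:V_{j+1}]\leq B\quad(j\geq j_0),\qquad [Z_{j_0}:Z_j]\longrightarrow\infty .
\]
The genus of $Z_j$ is nonincreasing in $j$, so we may assume that it is constant for $j\geq j_0$. By the Riemann--Hurwitz formula, it is $0$ or $1$. Put $Z:=Z_{j_0}$. We claim that each $Z_j$ with $j\geq j_0$ is the quotient of $Z$ by a finite group of translations.

In genus one this is clear. In genus zero, $\Pi$ is a finite subgroup of $\PGL_2(k)$ of order greater than $60$, so it is cyclic or dihedral. It therefore contains an element $\pi$ of order $h\geq n/2>B$. Write $Z_j=k(t_j)$, where $\pi$ multiplies $t_j$ by a primitive $h$-th root of unity. Then $t_{j+1}$ is a rational function of $t_j$ of degree less than $h$, and its divisor is invariant under $\pi$. Every orbit of $\pi$ other than $0$ and $\infty$ has $h$ points. So $t_{j+1}$ is a constant multiple of a power of $t_j$, which proves the claim.

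Put $\Lambda:=\bigcup_{j\geq j_0}\Gal(Z/Z_j)$. An extension $\sigma$ of an element of $\Gal(Z/Z_j)$ fixes $V_j$. Hence $\sigma x\sim x$ by Lemma~\ref{lem_quot}(1), applied to $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_nowild}]
Let $Z$ and $\Lambda$ be as in Proposition~\ref{prop_group}. Let $Y$ be the curve with function field $Z(x)$, and let $\varpi:Y\to Z$ be the projection. The set
\[
\mathcal P:=\varpi\big(x^{-1}(\Prep(f))\big)\subset Z(k)
\]
is infinite. It consists of the restrictions to $Z$ of those places of $\ov{k(x)}/k$ at which $x$ takes a preperiodic value. An automorphism $\sigma$ with $\sigma x\sim x$ permutes these places. So $\mathcal P$ is invariant under $\Lambda$.

Choose a point of $\mathcal P$, different from the marked points in genus zero, and take it as the origin. Then $Z$ is an elliptic curve or the completion of $\G_m$, and $\mathcal P$ contains infinitely many torsion points. Let $u:Z\to\P^1$ be the quotient by $\pm1$ in the first case, and the identity in the second. For a prime $\ell\nmid\deg f$, multiplication by $\ell$ descends through $u$ to a rational map $g$ of degree $\ell^2$ or $\ell$. The image of $(x,u\circ\varpi):Y\to\P^1\times\P^1$ contains infinitely many $(f,g)$-preperiodic points. By Theorem~\ref{thm_GNY}, some positive power of $\deg f$ is a power of $\ell$. This is a contradiction.
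\end{proof}

\section{Small points in Lie extensions and torsion fields}\label{sec_proofs}

For a Galois extension $M/K$, we write $M_\ep:=K(\Sm_f(M,\ep))$. It is Galois over $K$.

\subsection{Proofs of Theorems~\ref{thm_ram} and~\ref{thm_lie}}

\begin{proof}[Proof of Theorem~\ref{thm_ram}]
Conjugates of iterates of $f$ are non-exceptional. By Proposition~\ref{prop_construct} and Theorem~\ref{thm_nowild}, there are $n$ and $\ep$ such that $U_n$ fixes $(LL')_\ep$. Let $v$ lie above $p$. If the inertia group of $L/K$ at $v$ is finite, so is the wild inertia group of $LL'/K$ at $v$. Otherwise $U_n$ contains an open subgroup of that wild inertia group, by Proposition~\ref{prop_depth}(1). In both cases $(LL')_\ep/K$ has finite wild inertia at $v$.
\end{proof}

By class field theory, the inertia groups above $p$ in $\Gal(K^{\ab}/K)$ generate a quotient of $(O_K\otimes\Z_p)^\times$, which is a $p$-adic Lie group. So in Theorem~\ref{thm_ram} we may take for $L$ the compositum of $K^{\ab}$ with any $p$-adic Lie extension.

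\begin{proof}[Proof of Theorem~\ref{thm_lie}]
Put $L:=L_1\cdots L_r$ and $M:=LK^{\ab}$. For $j\neq i$, the group $\Gal(L_j/K)$ is virtually pro-$p_j$, so $L_j$ is almost tame at $p_i$. We apply Theorem~\ref{thm_ram} to $L_iK^{\ab}$ and $\prod_{j\neq i}L_j$ for each $i$. This gives $\ep>0$ such that $M_\ep$ is almost tame at every $p_i$.

Let $K':=L\cap M_\ep$. Since $L_i$ is inertial, $K'\cap L_i$ is finite over $K$. So $\Gal(L/K')$ is a closed subgroup of $\prod_i\Gal(L_i/K)$ with open image in each factor. Its intersection with a product of open pro-$p_i$ subgroups is the product of its projections, because the $p_i$ are distinct. Hence $\Gal(L/K')$ is open, and $K'$ is a number field.

The group $\Gal(M_\ep/K')\simeq\Gal(LM_\ep/L)$ is a quotient of $\Gal(M/L)$, so it is abelian. Thus $\Sm_f(M,\ep)\subset\P^1(K'^{\ab})$. The field $K'^{\ab}$ has the strong Bogomolov property for $f$ by \cite[Theorem 1.2]{FP26}, and the theorem follows.
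\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_char}]
Points of $f^{-n}(\alpha)$ have height $d^{-n}\hh_f(\alpha)$. So Theorem~\ref{thm_lie} shows that each of (3) and (4) implies (1). Clearly (2) implies (3).

Assume (1). There are a group $\G$, equal to $\G_m$ or an elliptic curve, and a nonconstant map $\pi:\G\to\P^1$ with $f\circ\pi=\pi\circ\psi$. Here $\psi$ is an isogeny $a$ of degree $d$ followed by a translation by a torsion point. The complement of $\pi(\G)$ is finite and totally invariant, so it does not meet $f^{-\infty}(\alpha)$. Let $z_0$ be a fixed point of $\psi$. Let $\Delta$ be the $\operatorname{End}(\G)$-module generated by $z_0$ and $\pi^{-1}(\alpha)$; it is a finitely generated group. Enlarge $K$ so that all these data are defined over it.

If $\psi^n(z)\in\pi^{-1}(\alpha)$, then $a^n(z-z_0)\in\Delta$, and hence $d^nz\in\Delta$. So $f^{-\infty}(\alpha)$ is defined over the compositum, for $p\mid d$, of the fields generated by the $p$-power division points of $\Delta$. These fields are inertial by Lemma~\ref{lem_inertial}, which gives (2). They also contain the images of the $p$-power torsion points, which gives (4).
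\end{proof}

\subsection{Proof of Theorem~\ref{thm_tors}}

Put $M:=K^{\ab}(E_{\tors})$ and $G:=\Gal(M/K)$. Choose a prime $p$ and a valuation $v$ above it such that $E$ is supersingular at $v$, both $E$ and $f$ have good reduction at all places above $p$, and Corollary~\ref{cor_slopes}(2) holds for $p$.

\medskip
\noindent\textbf{Step 1.} We bound the ramification. Let $L:=K^{\ab}(E[p^\infty])$, and let $L'$ be generated over $K$ by the torsion points of order prime to $p$. The extension $L'/K$ is unramified above $p$. By Theorem~\ref{thm_ram}, some $M_\ep$ is almost tame at $p$. The inertia groups of $M/K$ above $p$ are $p$-adic Lie groups, so those of $M_\ep/K$ are finite.

\medskip
\noindent\textbf{Step 2.} We find a central power of Frobenius, following Habegger's use of supersingular primes \cite{Hab13}. The closed normal subgroup $A:=\Gal(M/M_\ep L')$ of $G$ contains an open subgroup of each inertia group above $p$. Since $K(E[p^\infty])$ is inertial, the image of $A$ in $\Gal(K(E[p^\infty])/K)$ is open.

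Let $\phi\in G$ be a Frobenius element at $v$. The Frobenius endomorphism of a supersingular curve has a power that is an integer. So there are $t\geq1$ and $\gamma\in A$ such that $\phi^t$ acts on the prime-to-$p$ torsion as an integer, and on $E[p^\infty]$ as $\gamma$. Then $\phi^t\gamma^{-1}$ is central on each of $L'$, $K(E[p^\infty])$ and $K^{\ab}$, and hence is central in $G$. It follows that $\sigma:=\phi^t|_{M_\ep}$ is central in $\Gal(M_\ep/K)$.

On the residue field, $\sigma$ is the $Q$-th power map, where $Q>1$ is a power of $p$. By Step 1, $v$ is discrete on $M_\ep$. Let $\delta$ be the chordal distance on $\P^1$, which extends continuously to $(\P^1\times\P^1)^{\an}$. Then there is $r<1$ such that
\begin{equation}\label{eq_frob}
\delta\big(g\sigma z,(gz)^Q\big)=\delta\big(\sigma gz,(gz)^Q\big)\leq r
\qquad\big(z\in\P^1(M_\ep),\ g\in\Gal(k/K)\big).
\end{equation}

\medskip
\noindent\textbf{Step 3.} We finish with the Frobenius correspondence of \cite{JSX26,FP26}. Suppose that there are distinct $x_m\in M_\ep$ with $\hh_f(x_m)\to0$. Put $x=[x_m]$ and $y=[\sigma x_m]$; neither lies in $k$. The function $\delta(z_2,z_1^Q)$ equals $1$ at the Gauss point of $\P^1\times\P^1$. By Theorem~\ref{thm_equi}(2) and \eqref{eq_frob}, the elements $x$ and $y$ are algebraically dependent. Their locus is a preperiodic curve by Theorem~\ref{thm_GNY}.

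Apply Lemma~\ref{lem_transfer} on $W=k(x,y)$, once to $x$ and once to $y$. We find that $\delta(y,x^Q)<1$ at every valuation for which $x$ or $y$ is Gaussian. So $x$ and $y$ are Gaussian for the same valuations of $W$, and $\wt y=\wt x^{\,Q}$ at each of them. By \eqref{eq_stable},
\[
[W:k(y)]=\sum_\nu\,[\wt W_\nu:\ov{\mathbb F}_p(\wt x^{\,Q})]=Q\,[W:k(x)].
\]
The locus therefore has slope $Q$, contrary to the choice of $p$. Hence $\Sm_f(M,\ep')$ is finite for some $\ep'\in(0,\ep]$. \qed

\end{document}
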